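# Invariant characteristic polynomials via a triangular form

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of Skryabin's theorem on the invariants of a finite Hopf algebra coacting on a commutative ring. Let $H$ be a Hopf algebra of finite dimension over a field $K$, and let $\delta:A\to A\otimes H$ be a coaction on a commutative algebra. For $a\in A$, left multiplication by $\delta a$ is an endomorphism of the free $A$-module $A\otimes H$, and $a$ is a root of its characteristic polynomial. When $H$ is commutative, the coefficients of this polynomial lie in the subring of invariants $A^H$, so $A$ is integral over $A^H$ [1]. Montgomery asked whether integrality persists for arbitrary $H$ [8, 4.2.6], and Zhu found a counterexample [12]. Skryabin then showed that the coefficients are invariant for every $H$ as soon as zero is the only $H$-costable nil ideal of $A$ [9, Th. 2.5]. The results of [9] on the quotient map, projectivity and the Cohen–Macaulay property all rest on this theorem.

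Skryabin reduces the question to a commutative right coideal subalgebra $B\subset H$. He invokes the theorems of Koppinen [5] and Masuoka [7], according to which $B$ is Frobenius and $H$ is free over $B$. From these he deduces that $B\otimes H$ is free over its subalgebra $(B\otimes1)\Delta(B)\cong B\otimes B$, and this allows him to compute the polynomial. Freeness of $H$ over $B$ can now also be derived from the projectivity theorem of [10] and the $H$-simplicity of $B$, as in the survey [11, §2]. The extensions to noncommutative algebras use further structure theory: equivariant quotient rings in the work of Eryashkin [2], [3], and Galois bimodules in that of Etingof [4], where the central subalgebra is assumed reduced.

We keep Skryabin's reduction and replace the computation over $B$. Any $b\in B$ satisfies an equation over the base field, which may be taken algebraically closed. Factoring the equation produces a filtration of $B\otimes H$ on whose factors $\Delta b$ acts by scalars. It is therefore enough to know that the cokernel of left multiplication by $\Delta y$ is a free $B$-module for each $y\in B$. Lemma 2.2 obtains this by comparing two dimensions, and Proposition 2.3 gives the resulting triangular form. No Hopf modules, $H$-simplicity, Frobenius property of $B$ or freeness of $H$ over $B$ are needed. The only theorem quoted from Hopf algebra theory is that the antipode is bijective in finite dimension.

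Two of the ingredients have earlier sources. The device of working at a maximal ideal where a module needs the most generators is Skryabin's [10, Lemma 7.5], [11, Lemma 2.2]. The standard untwisting of the $H$-module $H\otimes H$, which supplies our dimension formula, is also the basis of Etingof's argument with minimal polynomials [4]. What is offered here is the passage through the triangular form and the direct treatment of the cokernels.

Theorem 3.2 is the full statement of [9, Th. 2.5], and Corollary 3.3 is the integrality result [9, Prop. 2.7]. As in [9], both are proved over an arbitrary commutative base ring.

## 1. Preliminaries

Let $K$ be a commutative ring and $H$ a Hopf algebra over $K$ which is finitely generated and projective as a $K$-module. Its structure maps are $\Delta$, $\varepsilon$, $\sigma$, and we write $\Delta h=\sum h'\otimes h''$. Unadorned tensor products are over $K$. Let $A$ be a commutative right $H$-comodule algebra with coaction $\delta$, and put $A^H=\{a\in A\mid\delta a=a\otimes1\}$.

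Each $\xi\in H^*=\operatorname{Hom}_K(H,K)$ acts on every right $H$-comodule by $L_\xi=(\mathrm{id}\otimes\xi)\circ\delta$, and comodule maps commute with these operators. If $h_i\in H$ and $\xi_i\in H^*$ are finite dual bases, then
$$
\delta v=\sum_i L_{\xi_i}v\otimes h_i. \tag{1.1}
$$
An ideal $I$ of $A$ is *$H$-costable* if $\delta(I)\subset I\otimes H$. By (1.1) this is equivalent to stability under all $L_\xi$. The sum of all $H$-costable nil ideals is the *$H$-radical* of $A$, and $A$ is *$H$-reduced* when this sum vanishes.

For a commutative $K$-algebra $C$ and $u\in C\otimes H$, let $P_C(u,t)\in C[t]$ be the characteristic polynomial of left multiplication by $u$ on the projective $C$-module $C\otimes H$. The rank of $H$ need not be constant. There are orthogonal idempotents $e_0,\dots,e_N\in K$ with sum $1$ such that $e_iH$ has rank $i$ over $e_iK$, and the polynomial is formed separately over each $e_iC$. It has the following standard properties.

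**(P1)** A homomorphism of commutative $K$-algebras $\gamma:C\to C'$, applied to coefficients, takes $P_C(u,t)$ to $P_{C'}\bigl((\gamma\otimes\mathrm{id})u,t\bigr)$.

**(P2)** $P_C(u,u)=0$, and $\bigl(\sum_i e_it^{N-i}\bigr)P_C(u,t)$ is monic.

Following [9], we say that $A$ has *invariant characteristic polynomials* if $P_A(\delta a,t)\in A^H[t]$ for all $a\in A$. For nonconstant rank the definition in [9] imposes this condition on each $e_iA$, which amounts to the same thing.

A finite dimensional commutative algebra $B$ over an algebraically closed field $K$ is a finite product of local algebras with residue field $K$. We call the algebra homomorphisms $\beta:B\to K$ its *points*. Three elementary facts follow by looking at each local factor.

**(B1)** For every point $\beta$ there is a nonzero $x\in B$ such that $bx=\beta(b)x$ for all $b\in B$. (Take $x$ in the socle of the corresponding factor.)

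**(B2)** A finitely generated $B$-module $M$ can be generated by $\max_\beta\dim M/M\ker\beta$ elements. (This is Nakayama's lemma.)

**(B3)** The kernel of a surjection between free $B$-modules of finite rank is free. (It is projective of constant rank.)

## 2. A triangular form over commutative coideal subalgebras

In this section *$K$ is an algebraically closed field* and *$B\subset H$ is a commutative subalgebra with $\Delta(B)\subset B\otimes H$*. For each point $\beta$ of $B$ consider the algebra homomorphism
$$
\delta_\beta=(\beta\otimes\mathrm{id})\circ\Delta:B\to H.
$$
Coassociativity gives
$$
(\delta_\beta\otimes\mathrm{id})\circ\Delta=\Delta\circ\delta_\beta. \tag{2.1}
$$

**Lemma 2.1.** (i) *For every $z\in H$ the subspace $\Delta(z)(H\otimes H)$ of $H\otimes H$ has codimension $\dim H\cdot\dim H/zH$.*

(ii) *For every point $\beta$ of $B$ the map $\delta_\beta$ is injective.*

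*Proof.* Define a linear map $\Phi:H\otimes H\to H\otimes H$ by $\Phi(g\otimes h)=\Delta(h)(g\otimes1)$. The antipode of a finite dimensional Hopf algebra is bijective [6], [8, Th. 2.1.3]. Since $\sum h''\sigma^{-1}(h')=\varepsilon(h)1$, the map $\Phi$ sends $\sum\sigma^{-1}(h')g\otimes h''$ to $g\otimes h$. Thus $\Phi$ is surjective, hence bijective.

It carries $H\otimes zH$ onto $\Delta(z)(H\otimes H)$, which proves (i). With $x$ as in (B1) we have $\Phi(x\otimes b)=x\otimes\delta_\beta(b)$ for all $b\in B$, which proves (ii). $\square$

Regard $F=B\otimes H$ as a free right $B$-module through its first tensorand. Left multiplications in the algebra $B\otimes H$ are endomorphisms of this module.

**Lemma 2.2.** *For every $y\in B$ the $B$-module $M=F/\Delta(y)F$ is free.*

*Proof.* Given an algebra homomorphism $\gamma:B\to D$, where $D$ need not be commutative, let $M_\gamma=M\otimes_BD$ be the extension of scalars along $\gamma$. Right exactness of the tensor product gives
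$$
M_\gamma\cong(D\otimes H)/u(D\otimes H),\qquad u=(\gamma\otimes\mathrm{id})\Delta y. \tag{2.2}
$$
Choose a point $\beta$ for which $r=\dim M_\beta$ is largest, and put $z=\delta_\beta(y)$. For $\gamma=\beta$ we have $u=z$, so $r=\dim H/zH$. For $\gamma=\delta_\beta$ we have $u=\Delta z$ by (2.1), so Lemma 2.1(i) yields
$$
\dim M_{\delta_\beta}=r\dim H.
$$

By (B2) there is a surjection of $B$-modules $\pi:B^r\to M$. Extending scalars along $\delta_\beta$, we get a surjection $H^r\to M_{\delta_\beta}$. The two spaces have the same dimension, so this map is injective. If $(b_1,\dots,b_r)\in\ker\pi$, then $(\delta_\beta b_1,\dots,\delta_\beta b_r)$ lies in its kernel and is therefore zero. By Lemma 2.1(ii) all $b_i$ vanish. Hence $\pi$ is an isomorphism. $\square$

**Proposition 2.3.** *Let $b\in B$. In a suitable $B$-basis of $F$, left multiplication by $\Delta b$ has a triangular matrix with diagonal entries in $K$. In particular, $P_B(\Delta b,t)\in K[t]$.*

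*Proof.* Choose $\lambda_1,\dots,\lambda_m\in K$ with $(b-\lambda_1)\cdots(b-\lambda_m)=0$. Put $y_0=1$, $y_j=(b-\lambda_1)\cdots(b-\lambda_j)$ and $F_j=\Delta(y_j)F$. Then
$$
F=F_0\supset F_1\supset\dots\supset F_m=0,\qquad(\Delta b-\lambda_j)F_{j-1}=F_j.
$$
The factor $F_{j-1}/F_j$ is the kernel of the surjection $F/F_j\to F/F_{j-1}$, so it is free by Lemma 2.2 and (B3). On this factor $\Delta b$ acts as the scalar $\lambda_j$. Lifting bases of all the factors to $F$ gives the required basis. $\square$

**Remark.** Lemma 2.2 can also be deduced from the general freeness theorem [10, Th. 6.1] after equipping $M$ with a Hopf module structure. The presentation (2.2) makes that structure unnecessary, and Lemma 2.1(ii) takes the place of the $H$-simplicity of $B$.

## 3. Invariance of the coefficients and integrality

We return to an arbitrary commutative base ring $K$. The reductions in this section are those of [9, §2], slightly rearranged.

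**Lemma 3.1.** *Let $R$ be the $H$-radical of $A$. If $a\in A$ and $c$ is a coefficient of $P_A(\delta a,t)$, then $\delta c-c\otimes1\in R\otimes H$.*

*Proof.* Given a prime ideal $\mathfrak p$ of $A$, choose a ring homomorphism $\alpha:A\to E$ with kernel $\mathfrak p$ into an algebraically closed field. It makes $E$ a $K$-algebra, and $E\otimes H$ is a finite dimensional Hopf algebra over $E$. For an $E$-vector space $V$ we identify $V\otimes_E(E\otimes H)$ with $V\otimes H$. The comultiplication of $E\otimes H$ then becomes $\Delta_E=\mathrm{id}\otimes\Delta$, and it also makes $E\otimes H$ an $H$-comodule.

The $K$-algebra homomorphism $\delta_{\mathfrak p}=(\alpha\otimes\mathrm{id})\circ\delta:A\to E\otimes H$ is a comodule map by coassociativity:
$$
(\delta_{\mathfrak p}\otimes\mathrm{id})\circ\delta=\Delta_E\circ\delta_{\mathfrak p}. \tag{3.1}
$$
Hence the $E$-span $B$ of $\delta_{\mathfrak p}(A)$ is a commutative $E$-subalgebra of $E\otimes H$ with $\Delta_E(B)\subset B\otimes H$. By (P1) and (3.1), the map $\delta_{\mathfrak p}:A\to B$ takes $P_A(\delta a,t)$ to $P_B(\Delta_E\delta_{\mathfrak p}a,t)$. Proposition 2.3, applied over $E$, now shows that $\delta_{\mathfrak p}c\in E\otimes1$. Consequently
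$$
\delta_{\mathfrak p}\bigl(L_\xi c-\xi(1)c\bigr)=L_\xi\delta_{\mathfrak p}c-\xi(1)\delta_{\mathfrak p}c=0\qquad\text{for all }\xi\in H^*.
$$

Thus $L_\xi c-\xi(1)c$ belongs to $I=\bigcap_{\mathfrak p}\ker\delta_{\mathfrak p}$. The ideal $I$ is stable under all $L_\xi$ because each $\delta_{\mathfrak p}$ is a comodule map. It is nil because $(\mathrm{id}\otimes\varepsilon)\circ\delta_{\mathfrak p}=\alpha$ gives $\ker\delta_{\mathfrak p}\subset\mathfrak p$. So $I\subset R$, and (1.1) yields
$$
\delta c-c\otimes1=\sum_i\bigl(L_{\xi_i}c-\xi_i(1)c\bigr)\otimes h_i\in R\otimes H.\qquad\square
$$

**Theorem 3.2** (Skryabin). *Every $H$-reduced commutative $H$-comodule algebra has invariant characteristic polynomials. The same holds for $A$ whenever $A=\varphi(A')A^H$ for a homomorphism of $H$-comodule algebras $\varphi:A'\to A$ with $A'$ commutative and $H$-reduced.*

*Proof.* The first assertion is Lemma 3.1 with $R=0$.

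For the second, write a given $a\in A$ as $\sum_{i=1}^m\varphi(a_i)s_i$ with $a_i\in A'$ and $s_i\in A^H$. Let $H$ coact on the polynomial ring $A''=A'[x_1,\dots,x_m]$ through the coefficients. Suppose that $J$ is an $H$-costable nil ideal of $A''$. The coefficients of a fixed monomial in the elements of $J$ form an ideal of $A'$ stable under all $L_\xi$. This ideal is nil, since a nilpotent polynomial has nilpotent coefficients, and so it is zero. Hence $J=0$, and the first assertion applies to $A''$.

Since the $s_i$ are invariant, $x_i\mapsto s_i$ extends $\varphi$ to a homomorphism of $H$-comodule algebras $\psi:A''\to A$. It sends $f=\sum a_ix_i$ to $a$, so by (P1) it takes $P_{A''}(\delta f,t)$ to $P_A(\delta a,t)$. The coefficients of the latter polynomial therefore lie in $\psi\bigl((A'')^H\bigr)\subset A^H$. $\square$

**Corollary 3.3.** *Each of the following conditions implies that $A$ is integral over $A^H$:*

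(a) *$A$ has invariant characteristic polynomials, as is the case under either hypothesis of Theorem 3.2;*

(b) *every element of the $H$-radical $R$ has finite additive order.*

*Proof.* Let $a\in A$. Applying the ring homomorphism $\mathrm{id}\otimes\varepsilon$ to the equality $P_A(\delta a,\delta a)=0$, we see that $a$ is a root of $P_A(\delta a,t)$. By (P2), $a$ is integral over the $K$-subalgebra generated by the coefficients of this polynomial. It remains to show that each coefficient $c$ is integral over $A^H$. In case (a) we have $c\in A^H$.

In case (b) put $w=\delta c-c\otimes1$. By Lemma 3.1, $w\in J\otimes H$ for a finitely generated ideal $J\subset R$. Hence $w^l=0$ and $dw=0$ for some positive integers $l$ and $d$. Let $m=d\cdot l!$. Then $d$ divides $\binom mi=\frac mi\binom{m-1}{i-1}$ for $1\le i\le l$. As $c\otimes1$ is central in $A\otimes H$, the binomial formula gives
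$$
\delta(c^m)=(c\otimes1+w)^m=c^m\otimes1.
$$
Thus $c^m\in A^H$. $\square$
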